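\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{latexsym}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{defn}{Definition}
\newtheorem{cor}{Corollary}
\DeclareMathOperator{\crn}{cr}
\DeclareMathOperator{\iocr}{iocr}
\DeclareMathOperator{\iacr}{iacr}
\DeclareMathOperator{\lk}{lk}

\begin{document}

\title{Crossing Numbers and the Degree of Intrinsic Virtual Linking and Knotting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}

Fleming and Mellor filtered the intrinsically linked and intrinsically knotted graphs by the number of virtual crossings needed to avoid a link or a knot. We show that for a 4-connected intrinsically linked graph, the number needed to avoid a link lies between the independent algebraic crossing number and the ordinary crossing number. With a recent theorem of Schaefer and \v{S}tefankovi\v{c}, this gives the exact position of every complete graph and every complete bipartite graph in the linking filtration. We also prove that both filtrations decrease strictly at every step from degree 1 onward, even among 4-connected graphs. For knotting, this answers a question of Fleming and Mellor.

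\end{abstract}

\tableofcontents

\section{Introduction} \label{S:intro}

A graph is {\it intrinsically linked} if each of its embeddings in $\mathbb{R}^3$ contains a non-split link, and {\it intrinsically knotted} if each contains a non-trivial knot. Conway and Gordon \cite{cg} showed that $K_6$ has the first property and $K_7$ the second. Robertson, Seymour and Thomas \cite{rst} proved that the intrinsically linked graphs are those with a minor in the Petersen family.

Fleming and Mellor \cite{fm} graded these properties using the virtual crossings of Kauffman \cite{ka}. A graph belongs to $IVL_n$ if each of its diagrams with at most $n$ virtual crossings contains a non-trivial virtual link, and $IVK_n$ is defined in the same way for knots. They proved that $IVL_0 = IVL_1$ and located the seven graphs of the Petersen family in this filtration. By gluing small graphs together at a vertex, they showed that $IVL_n \neq IVL_{n+1}$ for all $n \geq 1$, and that $IVK_n \neq IVK_{n+1}$ for odd $n$. They left open the case of even $n \geq 2$.

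Our first aim is to identify what the linking filtration measures. Let $\lambda(G)$ and $\kappa(G)$ be the least $n$ for which $G$ lies outside $IVL_n$ and $IVK_n$, respectively. It was observed in \cite{fm} that $\lambda(G)$ is at most the crossing number $\crn(G)$. We prove that if $G$ is 4-connected and intrinsically linked, then
$$\iocr(G) \leq \iacr(G) \leq \lambda(G) \leq \crn(G),$$
where $\iocr$ and $\iacr$ are the independent odd and independent algebraic crossing numbers. Schaefer and \v{S}tefankovi\v{c} \cite{ss} recently showed that the two ends of this chain agree for complete and complete bipartite graphs. We therefore obtain
\begin{align*}
\lambda(K_p) &= \frac14 \left\lfloor \frac{p}{2} \right\rfloor \left\lfloor \frac{p-1}{2} \right\rfloor \left\lfloor \frac{p-2}{2} \right\rfloor \left\lfloor \frac{p-3}{2} \right\rfloor && (p \geq 6),\\
\lambda(K_{p,q}) &= \left\lfloor \frac{p}{2} \right\rfloor \left\lfloor \frac{p-1}{2} \right\rfloor \left\lfloor \frac{q}{2} \right\rfloor \left\lfloor \frac{q-1}{2} \right\rfloor && (p,q \geq 4).
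\end{align*}
The case $K_6$ is in \cite{fm}. Our second aim is to settle the even steps of the knotting filtration. We show that $IVK_n \backslash IVK_{n+1}$ contains a 4-connected graph for every $n \geq 1$.

The lower bound on $\lambda$ comes from regarding the classical crossings of a diagram as a cochain on the deleted product of the graph. For classical diagrams this cochain represents the Wu invariant, whose relation to linking numbers was studied by Shinjo and Taniyama \cite{st}. Theorems of van der Holst, Norine and Thomas \cite{hnt} and of Ko and Park \cite{kp} show that the cochain is a coboundary when the linking numbers vanish. The finger moves of van Kampen \cite{vk} and Tutte \cite{tu} then cancel the classical crossings algebraically, leaving a plane drawing whose intersection numbers count only the virtual ones.

Section \ref{S:diagrams} recalls virtual diagrams and the crossing numbers we use. Section \ref{S:linking} proves the chain of inequalities, and shows that $\iacr(G)$ is the exact threshold for forcing a non-zero linking number. Section \ref{S:complete} treats complete and complete bipartite graphs. In Section \ref{S:knotting} we prove that both filtrations are strict, realize every pair $(\lambda,\kappa)$ with $\lambda > \kappa \geq 2$, and state two problems that we have not solved.

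\section{Virtual Diagrams and Crossing Numbers} \label{S:diagrams}

Graphs are finite, simple and connected, though their subgraphs may be disconnected. Each edge carries a fixed orientation. Two edges are {\it independent}, and two cycles are {\it disjoint}, if they have no vertex in common. A {\it drawing} of $G$ is a generic map of $G$ to the plane: its only multiple points are finitely many transverse double points in the interiors of edges, called {\it crossings}. An edge may cross itself. The least number of crossings in a drawing is $\crn(G)$.

A {\it virtual diagram} is a drawing in which each crossing is either marked as {\it virtual}, or marked as {\it classical} and given an over-strand. Any family of disjoint cycles in a virtual diagram forms a virtual link in the sense of \cite{ka}. Recall that a link diagram with no classical crossing represents an unlink, and that a knot diagram with just one classical crossing represents the unknot.

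\begin{defn} \label{D:degrees}
The number $\lambda(G)$ is the least number of virtual crossings in a virtual diagram of $G$ containing no non-trivial link. The number $\kappa(G)$ is the least number in a virtual diagram containing no non-trivial knot.
\end{defn}

Thus $G \in IVL_n$ if and only if $\lambda(G) > n$, and $G \in IVK_n$ if and only if $\kappa(G) > n$. A ``non-trivial link'' may be taken to mean either a non-split link or a link other than an unlink. Our results hold for both readings, since our lower bounds produce a non-zero linking number and our upper bounds use diagrams containing only unlinks.

The upper bounds in the next lemma were used in \cite{fm}.

\begin{lem} \label{L:basic}
If $G$ has a drawing with $k \geq 1$ crossings, then $\lambda(G) \leq k$ and $\kappa(G) \leq k-1$. If $G$ contains a subdivision of $H$, then $\lambda(G) \geq \lambda(H)$ and $\kappa(G) \geq \kappa(H)$.
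\end{lem}

\noindent{\sc Proof:} For the first statement, make all of the crossings virtual, or all but one. For the second, restrict a diagram of $G$ to the subdivision and forget the subdividing vertices. $\Box$

\medskip

Let $D$ be a drawing and let $(e,f)$ be an ordered pair of independent edges. Give each crossing of $e$ and $f$ the sign of the frame formed by the tangent to $e$ followed by the tangent to $f$. Let $I_D(e,f)$ be the sum of these signs, so that $I_D(f,e) = -I_D(e,f)$.

\begin{defn} \label{D:crossing}
The {\bf independent algebraic crossing number} $\iacr(G)$ is the minimum, over all drawings $D$, of the sum of $|I_D(e,f)|$ over unordered pairs of independent edges. The {\bf independent odd crossing number} $\iocr(G)$ is the minimum number of such pairs for which $I_D(e,f)$ is odd.
\end{defn}

Clearly $\iocr(G) \leq \iacr(G) \leq \crn(G)$. These numbers are unchanged if edges are required to be simple arcs. Indeed, the first self-crossing along an edge can be pushed off the initial vertex of that edge, and this changes none of the numbers $I_D(e,f)$.

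We use two known facts. The {\it Hanani--Tutte theorem} \cite{tu} says that every drawing of a non-planar graph has independent edges $e,f$ with $I_D(e,f)$ odd. The other is the following.

\begin{thm}[Pelsmajer, Schaefer and \v{S}tefankovi\v{c} \cite{pss}] \label{T:pss}
Every graph satisfies $\crn(G) \leq \binom{2\iocr(G)}{2}$. If $\iocr(G) \leq 2$, then $\crn(G) = \iocr(G)$.
\end{thm}

\section{Intrinsically Virtually Linked Graphs} \label{S:linking}

\subsection{Linking numbers and the deleted product} \label{SS:deleted}

Let $D$ be a virtual diagram of $G$. We split $I_D(e,f)$ according to the types of the crossings. Let $v_D(e,f)$ be the contribution of the virtual crossings, and let $c_D(e,f)$ be the contribution of the classical crossings at which $e$ passes over $f$. The crossings at which $f$ passes over $e$ contribute $-c_D(f,e)$, so
\begin{equation} \label{E:split}
I_D(e,f) = v_D(e,f) + c_D(e,f) - c_D(f,e).
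\end{equation}

For an oriented cycle $A$, let $\chi_A(e)$ be $1$, $-1$ or $0$ according as $A$ traverses $e$ forwards, backwards or not at all. For disjoint oriented cycles $A$ and $B$, put
\begin{equation} \label{E:lk}
\lk(A,B) = \sum_{e \subset A,\ f \subset B} \chi_A(e)\chi_B(f)\,c_D(e,f).
\end{equation}
This is the sum of the signs of the classical crossings at which $A$ passes over $B$. The integers $\lk(A,B)$ and $\lk(B,A)$ may differ, and each is an invariant of the virtual link \cite{gpv}. Both vanish on split links. Their average is the half-integer linking number used in \cite{fm}.

\begin{defn} \label{D:unlinked}
A virtual diagram is {\bf algebraically unlinked} if $\lk(A,B) = 0$ for every ordered pair of disjoint oriented cycles.
\end{defn}

In particular, a diagram with no non-trivial link is algebraically unlinked.

The {\it deleted product} $\widetilde{G}$ is the subcomplex of $G \times G$ made of the cells $\sigma \times \tau$, where $\sigma$ and $\tau$ are vertices or closed edges with $\sigma \cap \tau = \emptyset$. Its 2-cells are the products $e \times f$ of independent edges. Let $[u,e]$ be $1$ if the vertex $u$ is the head of $e$, $-1$ if it is the tail, and $0$ otherwise. Then
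\begin{equation} \label{E:boundary}
\partial(e \times f) = \sum_{u \in e} [u,e]\; u \times f \;-\; \sum_{u \in f} [u,f]\; e \times u.
\end{equation}
Each ordered pair of disjoint oriented cycles gives an integral 2-cycle
$$A \times B = \sum_{e \subset A,\ f \subset B} \chi_A(e)\chi_B(f)\; e \times f.$$

We need to know when these tori generate $H_2(\widetilde{G};\mathbb{Z})$. A {\it Kuratowski subgraph} is a subdivision of $K_5$ or $K_{3,3}$, and its {\it arcs} are the paths corresponding to the original edges. Consider the ways of writing $G = G_1 \cup G_2$, where $G_1$ and $G_2$ share no edge and at most three vertices. Following \cite{hnt}, $G$ is {\it Kuratowski connected} if there is no such decomposition with Kuratowski subgraphs $H_1, H_2$ of $G$ such that, for both $i=1$ and $i=2$, at most three arcs of $H_i$ have an edge in $G_i$.

Every 4-connected graph is Kuratowski connected. For in a 4-connected graph one of the two pieces has at most three vertices, and hence at most three edges. The other piece then contains at least six arcs of every Kuratowski subgraph.

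\begin{thm}[van der Holst, Norine and Thomas \cite{hnt}] \label{T:hnt}
Let $G$ be Kuratowski connected. The 2-cycles $A \times B$ generate $H_2(\widetilde{G};\mathbb{Z})$ if and only if $G$ is planar or intrinsically linked.
\end{thm}

In the notation of \cite{hnt}, this is the criterion for $L(G) = B(G)$. Since $G$ is simple, $\widetilde{G}$ is a deformation retract of the space of ordered pairs of distinct points of $G$ (see \cite{bf}). Ko and Park computed the first homology of this space, and we need one consequence of their formula.

\begin{thm}[Ko and Park \cite{kp}] \label{T:kp}
The group $H_1(\widetilde{G};\mathbb{Z})$ is torsion-free.
\end{thm}

\begin{lem} \label{L:coboundary}
Let $G$ be Kuratowski connected and intrinsically linked, and let $D$ be an algebraically unlinked diagram of $G$. Then there are integers $m(u,g)$, one for each edge $g$ and each vertex $u \notin g$, such that for all independent edges $e$ and $f$,
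$$c_D(e,f) - c_D(f,e) = \sum_{u \in e} [u,e]\, m(u,f) - \sum_{u \in f} [u,f]\, m(u,e).$$
\end{lem}

\noindent{\sc Proof:} Regard $c_D$ as an integral 2-cochain on $\widetilde{G}$. It is a cocycle because $\widetilde{G}$ has no 3-cells. By (\ref{E:lk}), its value on $A \times B$ is $\lk(A,B) = 0$. By Theorem \ref{T:hnt}, it vanishes on all of $H_2(\widetilde{G};\mathbb{Z})$.

The universal coefficient theorem identifies the kernel of the evaluation map
$$H^2(\widetilde{G};\mathbb{Z}) \longrightarrow {\rm Hom}(H_2(\widetilde{G};\mathbb{Z}),\mathbb{Z})$$
with ${\rm Ext}(H_1(\widetilde{G};\mathbb{Z}),\mathbb{Z})$, which is zero by Theorem \ref{T:kp}. So $c_D$ is the coboundary of an integral 1-cochain $b$. By (\ref{E:boundary}),
\begin{align*}
c_D(e,f) &= \sum_{u \in e} [u,e]\, b(u \times f) - \sum_{u \in f} [u,f]\, b(e \times u),\\
c_D(f,e) &= \sum_{u \in f} [u,f]\, b(u \times e) - \sum_{u \in e} [u,e]\, b(f \times u).
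\end{align*}
Subtracting gives the result, with $m(u,g) = b(u \times g) + b(g \times u)$. $\Box$

\subsection{Results on the linking filtration} \label{SS:results}

The next proposition says that the virtual crossings of an algebraically unlinked diagram behave like the crossings of an entire drawing.

\begin{prop} \label{P:redraw}
Let $G$ be Kuratowski connected and intrinsically linked, and let $D$ be an algebraically unlinked diagram of $G$. Then $G$ has a drawing $D'$ with $I_{D'}(e,f) = v_D(e,f)$ for all independent edges $e$ and $f$. In particular, every non-planar subgraph of $G$ contains two independent edges that have a virtual crossing in $D$.
\end{prop}

\noindent{\sc Proof:} Forget the markings on the crossings of $D$, so that it becomes a drawing. Given an edge $g$ and a vertex $u \notin g$, choose a generic path from an interior point of $g$ to a small circle around $u$. A {\it finger move} reroutes $g$ along this path, once around the circle, and back along a parallel copy of the path.

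Let $e$ be independent of $g$. The crossings of $e$ with the two parallel paths cancel in pairs. The circle meets $e$ once if $u \in e$, and misses it otherwise. So the move adds $\varepsilon [u,e]$ to $I(e,g)$, and subtracts the same amount from $I(g,e)$. Here $\varepsilon = \pm 1$ depends only on the direction of travel around the circle, and we may choose either direction. Pairs not involving $g$ are unaffected.

Take the integers $m(u,g)$ from Lemma \ref{L:coboundary}. For each $u$ and $g$, perform $|m(u,g)|$ finger moves whose signs $\varepsilon$ add up to $-m(u,g)$. The resulting drawing $D'$ satisfies
\begin{align*}
I_{D'}(e,f) &= I_D(e,f) - \sum_{u \in e} [u,e]\, m(u,f) + \sum_{u \in f} [u,f]\, m(u,e)\\
&= I_D(e,f) - c_D(e,f) + c_D(f,e),
\end{align*}
and this is $v_D(e,f)$ by (\ref{E:split}).

Finally, by the Hanani--Tutte theorem, every non-planar subgraph has independent edges for which $I_{D'}(e,f) = v_D(e,f)$ is odd. These edges have a virtual crossing in $D$. $\Box$

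\medskip

We can now prove the main theorem.

\begin{thm} \label{T:main}
Let $G$ be an intrinsically linked graph which is 4-connected, or more generally Kuratowski connected. Then the least number of virtual crossings in an algebraically unlinked diagram of $G$ is exactly $\iacr(G)$. Consequently,
$$\iocr(G) \leq \iacr(G) \leq \lambda(G) \leq \crn(G).$$
\end{thm}

\noindent{\sc Proof:} Let $D$ be algebraically unlinked, and let $D'$ be the drawing given by Proposition \ref{P:redraw}. Summing over unordered pairs of independent edges,
$$\iacr(G) \leq \sum |I_{D'}(e,f)| = \sum |v_D(e,f)|.$$
The right side is at most the number of virtual crossings of $D$.

Conversely, take a drawing $E$ that realizes $\iacr(G)$, and order the edges of $G$. For each independent pair $e < f$, choose $|I_E(e,f)|$ crossings of $e$ and $f$ having the same sign as $I_E(e,f)$, and make them virtual. At their other crossings let $e$ pass over $f$. Make all remaining crossings of $E$ classical in any way. The classical crossings of $e$ and $f$ have signs adding up to zero, so $c_E(e,f) = c_E(f,e) = 0$. This diagram is therefore algebraically unlinked, and it has $\iacr(G)$ virtual crossings.

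A diagram with no non-trivial link is algebraically unlinked, so $\iacr(G) \leq \lambda(G)$. The last inequality is Lemma \ref{L:basic}. $\Box$

\medskip

It follows that, for these graphs, the linking filtration and the filtration by crossing number agree up to a quadratic change of index.

\begin{cor} \label{C:filtration}
Let $G$ be as in Theorem \ref{T:main}. If $G \in IVL_n$, then $\crn(G) > n$. If $\crn(G) > \binom{2n}{2}$, then $G \in IVL_n$. Moreover, $G \in IVL_2$ if and only if $\crn(G) \geq 3$.
\end{cor}

\noindent{\sc Proof:} The first statement is Lemma \ref{L:basic}. If $G \notin IVL_n$, then $\iocr(G) \leq \lambda(G) \leq n$. Theorem \ref{T:pss} now gives $\crn(G) \leq \binom{2n}{2}$, and gives $\crn(G) \leq 2$ when $n = 2$. $\Box$

\medskip

\noindent{\sc Remark:} Neither hypothesis of Theorem \ref{T:main} can be dropped. The graph $K_5$ is 4-connected and has $\lambda = 0$ and $\iocr = 1$. For the connectivity hypothesis, glue $K_6$ to $K_{3,q}$ at a vertex. The graph $K_{3,q}$ has no two disjoint cycles, so by \cite{rst} it has a classical diagram in which every cycle is unknotted. Placing this beside a drawing of $K_6$ with three crossings, all virtual, shows that the glued graph has $\lambda \leq 3$. Its independent odd crossing number tends to infinity with $q$.

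\section{Complete and Complete Bipartite Graphs} \label{S:complete}

The classical drawings of $K_p$ by Hill and of $K_{p,q}$ by Zarankiewicz have, respectively,
\begin{align*}
Z(p) &= \frac14 \left\lfloor \frac{p}{2} \right\rfloor \left\lfloor \frac{p-1}{2} \right\rfloor \left\lfloor \frac{p-2}{2} \right\rfloor \left\lfloor \frac{p-3}{2} \right\rfloor,\\
Z(p,q) &= \left\lfloor \frac{p}{2} \right\rfloor \left\lfloor \frac{p-1}{2} \right\rfloor \left\lfloor \frac{q}{2} \right\rfloor \left\lfloor \frac{q-1}{2} \right\rfloor
\end{align*}
crossings. That these drawings are optimal was proved in two recent preprints of OpenAI \cite{oa1, oa2}. We need the following stronger form of those results; see also the account in \cite[Section 11]{sa}. Only the present section depends on it.

\begin{thm}[Schaefer and \v{S}tefankovi\v{c} \cite{ss}] \label{T:ss}
For all positive integers $p$ and $q$, $\iocr(K_p) = \crn(K_p) = Z(p)$ and $\iocr(K_{p,q}) = \crn(K_{p,q}) = Z(p,q)$.
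\end{thm}

\begin{thm} \label{T:complete}
If $p \geq 6$, then $K_p \in IVL_n$ if and only if $n < Z(p)$. If $p,q \geq 4$, then $K_{p,q} \in IVL_n$ if and only if $n < Z(p,q)$. In both cases, every diagram with fewer virtual crossings than the stated bound contains two disjoint cycles with a non-zero linking number.
\end{thm}

\noindent{\sc Proof:} These graphs are 4-connected. They are intrinsically linked, because each contains $K_6$ or $K_{4,4}$ minus an edge, and both belong to the Petersen family. Theorem \ref{T:main} therefore applies, and by Theorem \ref{T:ss} all four of the numbers in its chain of inequalities are equal. $\Box$

\medskip

The remaining complete and complete bipartite graphs have no two disjoint cycles, and so are not intrinsically linked. Thus Theorem \ref{T:complete} locates all graphs of both families. For example, $K_7 \in IVL_8 \backslash IVL_9$, $K_8 \in IVL_{17} \backslash IVL_{18}$ and $K_{5,5} \in IVL_{15} \backslash IVL_{16}$.

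\section{Intrinsically Virtually Knotted Graphs} \label{S:knotting}

The starting point for knotting is the Heawood graph, called $C_{14}$ in \cite{fm}. It is cubic and has a drawing with three crossings. Using the Arf invariant and the Jones polynomial, Fleming and Mellor proved that every diagram of $C_{14}$ with at most one virtual crossing contains a non-trivial knot \cite[Section 5]{fm}.

Gluing on further copies of $C_{14}$ raises $\kappa$ by two at a time. To raise it by one, we build a graph with $k$ crossings, any three of which can serve as the crossings of a copy of $C_{14}$.

For even $N \geq 4$ and $j \geq 1$, take the rectangular grid with $N$ rows and $jN$ columns of vertices. Divide it into $j$ consecutive {\it blocks} of $N \times N$ vertices, and add both {\it diagonals} of the central square of each block. Call the result $\Gamma(N,j)$. The blocks, regarded as induced subgraphs, are disjoint. Each is non-planar, since contracting everything outside its central square gives $K_5$.

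\begin{lem} \label{L:grid}
Let $H$ be a cubic graph which has a drawing with $j \geq 1$ crossings. Then $\Gamma(N,j)$ contains a subdivision of $H$ for all sufficiently large even $N$.
\end{lem}

\noindent{\sc Proof:} After a homeomorphism of the plane, we may assume that the drawing is piecewise linear and lies in $(0,j) \times (0,1)$, with its crossings at the centers of the $j$ unit squares. We may also assume that the strands have slopes $\pm 1$ near each crossing, and are parallel to the axes near each vertex.

Place the vertices of $\Gamma(N,j)$ at the points $((x-\frac12)/N, (y-\frac12)/N)$, for integers $1 \leq x \leq jN$ and $1 \leq y \leq N$. For large $N$, the diagonals lie along the strands at the crossings. The rest of the drawing is a plane graph of maximum degree three, which leaves the corners of each central square in four different quadrants. Move the vertices of $H$ to nearby grid points, and replace the arcs of this plane graph by nearby grid paths. For large $N$ these paths can be chosen to meet only at common ends. Together with the diagonals, they form a subdivision of $H$. $\Box$

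\medskip

Fix an even $N \geq 4$ such that $\Gamma(N,3)$ contains a subdivision of $C_{14}$, and $\Gamma(N,2)$ contains a subdivision of the Petersen graph, which is cubic and has crossing number two.

For $k \geq 2$, let $R = N + 2k$. Form $W_k$ from $\Gamma(R,k)$ by adding an edge between the two ends of each row, and then adding two {\it poles}, one adjacent to the whole top row and the other to the whole bottom row. This graph has a drawing on the sphere, and hence in the plane, whose only crossings are the $k$ crossings of the diagonals.

\begin{lem} \label{L:robust}
The graph $W_k$ is 4-connected. If $1 \leq j \leq k$ and $F$ is a set of at most $k-j$ edges, then $W_k - F$ has $\Gamma(N,j)$ as a minor.
\end{lem}

\noindent{\sc Proof:} Delete at most three vertices. If both poles are deleted, what remains contains a spanning cylindrical grid with at most one vertex removed, and is connected. Otherwise some pole $P$ survives. Each grid vertex has four internally disjoint paths to $P$: one along its own column, two along the neighboring columns, and one through the other pole and along a fourth column. The other pole has at least four such paths, along the columns. So every surviving vertex is still joined to $P$. This proves that $W_k$ is 4-connected.

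For the second statement, choose $j$ blocks containing no edge of $F$. Call a row of $\Gamma(R,k)$ {\it intact} if it contains no edge of $F$. At least $N/2$ of the upper $R/2$ rows are intact, so we can divide the upper rows into $N/2$ intervals, each containing an intact row. Do the same for the lower rows. In each chosen block, also divide the left half of the columns into $N/2$ non-empty intervals, and likewise the right half.

Within the chosen blocks, contract each product of a row interval and a column interval to a vertex. Each chosen block becomes an $N \times N$ grid with both diagonals in its central square. The intact rows supply $N$ disjoint paths from each chosen block to the next, one for each row interval. Contracting these paths to edges gives $\Gamma(N,j)$. $\Box$

\begin{thm} \label{T:strict}
We have $\lambda(W_k) = k$ for $k \geq 2$, and $\kappa(W_k) = k-1$ for $k \geq 3$. Hence, for every $n \geq 1$, each of the sets $IVL_n \backslash IVL_{n+1}$ and $IVK_n \backslash IVK_{n+1}$ contains a 4-connected graph.
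\end{thm}

\noindent{\sc Proof:} Lemma \ref{L:basic} gives $\lambda(W_k) \leq k$ and $\kappa(W_k) \leq k-1$.

By Lemma \ref{L:robust}, $W_k$ is 4-connected and has the Petersen graph as a minor, so it is intrinsically linked. By Proposition \ref{P:redraw}, a diagram with no non-trivial link has a virtual crossing within each of the $k$ blocks. So $\lambda(W_k) \geq k$.

Now let $k \geq 3$, and take a diagram of $W_k$ with at most $k-2$ virtual crossings. By deleting a set $F$ of at most $k-3$ edges, we can leave at most one virtual crossing. By Lemma \ref{L:robust}, $W_k - F$ has $\Gamma(N,3)$, and hence $C_{14}$, as a minor. Since $C_{14}$ is cubic, $W_k - F$ contains a subdivision of it. We thus have a diagram of $C_{14}$ with at most one virtual crossing, and this contains a non-trivial knot. So $\kappa(W_k) \geq k-1$.

The required graphs are $W_{n+1} \in IVL_n \backslash IVL_{n+1}$ and $W_{n+2} \in IVK_n \backslash IVK_{n+1}$. $\Box$

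\medskip

A modification of these graphs lets us prescribe the positions in the two filtrations simultaneously.

\begin{thm} \label{T:pairs}
For all integers $a > b \geq 2$, there is a graph $G$ with $\lambda(G) = a$ and $\kappa(G) = b$.
\end{thm}

\noindent{\sc Proof:} Put $k = b+1$ and $r = a-b$. Let $d$ and $e$ be the diagonals of the last block of $W_k$. Form $G$ by replacing $d$, and every edge which is not a diagonal, by $r$ internally disjoint paths of length two. Draw these paths close to the edges they replace. The drawing has one crossing in each of the first $b$ blocks and $r$ crossings on $e$, so $\lambda(G) \leq a$.

Make the first $b$ crossings virtual and the crossings on $e$ classical. A cycle through $e$ uses at most one of the paths replacing $d$, since any two of them already form a cycle. So every cycle has at most one classical crossing, and $\kappa(G) \leq b$. As $G$ contains a subdivision of $W_k$, Theorem \ref{T:strict} gives $\kappa(G) = b$.

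For $1 \leq i \leq r$, let $S_i$ be the subdivision of $W_k$ that uses the $i$th replacement path for each replaced edge. Take a diagram of $G$ with no non-trivial link. Each $S_i$ gives an algebraically unlinked diagram of $W_k$. By Proposition \ref{P:redraw}, each block of each $S_i$ has a virtual crossing between two distinct edges. Consider the first $b$ blocks of $S_1$ and the last blocks of $S_1, \ldots, S_r$. No two of these $b+r$ subgraphs share an edge other than $e$, so the crossings they provide are distinct. Hence $\lambda(G) \geq b+r = a$. $\Box$

\medskip

Two natural problems remain unsolved. First, we do not know whether $\lambda(G) = \crn(G)$ for every 4-connected intrinsically linked graph. By Theorem \ref{T:main}, linking numbers give exactly the lower bound $\iacr(G)$, so any improvement needs finer invariants of virtual links. Second, we have not determined $\kappa(K_p)$ for $p \geq 7$. Lemma \ref{L:basic} and Theorem \ref{T:complete} show that it is strictly less than $\lambda(K_p)$, but we do not know whether it also grows like $p^4$.

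\end{document}
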